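\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\db}{\bar\partial}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Th]{Example}
\begin{document}

\title[Bounded Holomorphic Bundles]{Bounded Holomorphic Bundles on the Maximal Ideal Space of $H^\infty$ and the Operator Corona Problem without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify holomorphic Banach bundles on the maximal ideal space of $H^\infty$ whose transition functions are bounded but need not extend continuously beyond the disk. In particular, all such Hilbert bundles are trivial. The same method shows that the Sz.-Nagy operator corona problem is local on the maximal ideal space. We also determine exactly those bounded holomorphic Banach-valued functions all of whose affine operator-valued images obey the corona theorem. The operator corona theorem turns out to hold for super weakly compact ranges and to fail for weakly compact ones.
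\end{abstract}

\maketitle

\section{Formulation of Main Results}
\subsection{}
Let $M$ be the maximal ideal space of the algebra $H^\infty$ on the unit disk $\Di$. By Carleson's theorem, $\Di$ is dense in $M$. Brudnyi \cite[Th.~1.1]{Br2} proved that a holomorphic vector bundle on $M$ with Banach fibre $X$ is trivial exactly when the associated bundle with discrete fibre $GL(X)/GL_0(X)$ is trivial. In \cite{Br3} he extended this to complex Banach Lie groups and showed that the holomorphic and topological classifications agree. In both papers the transition functions are norm continuous on open subsets of $M$, so locally their ranges are relatively compact. We remove this restriction for bundles whose structure group is the group $B^{-1}$ of invertible elements of a complex unital Banach algebra $B$. Vector bundles correspond to $B=L(X)$.

We treat two categories at once. A subset of a Banach space is called {\em controlled} if it is bounded (in the {\em bounded category}) or relatively compact (in the {\em compact category}). A function is controlled if its range is. For open $U\subset M$, let $\mathcal O_*(U;B)$ be the algebra of holomorphic functions $f:U\cap\Di\to B$ such that every point of $U$ has a neighbourhood $V$ with $f(V\cap\Di)$ controlled. Its invertible elements form a sheaf of groups $\G$ on $M$, and $H^1(M,\G)$ is the set of isomorphism classes of holomorphic bundles in the chosen category.

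Let $\G_0\subset\G$ be the normal subsheaf of germs that can be written as
\[
e^{a_1(z)}\cdots e^{a_n(z)},\qquad z\in V\cap\Di,
\]
with controlled functions $a_k$. No regularity of the $a_k$ is required.

\begin{Th}\label{bundle}
In both categories the natural map
\[
H^1(M,\G)\longrightarrow H^1(M,\G/\G_0)
\]
is a bijection. Every bundle can be defined by transition functions that are locally constant on their domains in $\Di$.
\end{Th}

In the compact category the sections of $\mathcal O_*$ extend continuously to $U$, see \cite[Prop.~1.3]{Br1}. Hence $\G/\G_0$ is the constant sheaf of connected components of $B^{-1}$, and Brudnyi's theorem is the part of Theorem \ref{bundle} concerning the trivial class. Our main interest is the bounded category. There the bound on the exponents cannot be dropped: the disk algebra has a connected group of invertible elements and yet admits a nontrivial bundle (Example \ref{example}). On the other hand, there is no obstruction at all for $C^*$-algebras.

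\begin{Cor}\label{hilbert}
Let $B$ be a unital $C^*$-algebra, for instance $L(H)$ for a Hilbert space $H$. Let $(U_i)$ be a finite open cover of $M$ and $g_{ij}:U_i\cap U_j\cap\Di\to B^{-1}$ a bounded holomorphic cocycle. Then $g_{ij}=h_i^{-1}h_j$, where $h_i$ and $h_i^{-1}$ are bounded and holomorphic on $U_i\cap\Di$.
\end{Cor}

\subsection{}
Write $H^\infty(Y)$ for the space of bounded holomorphic functions from $\Di$ to a complex Banach space $Y$. The Sz.-Nagy problem, in its Banach space form, asks whether $F\in H^\infty(L(X_1,X_2))$ has a left inverse in $H^\infty(L(X_2,X_1))$ provided that
\begin{equation}\label{corona}
\text{each $F(z)$ has a left inverse $G_z$, and }\sup_{z\in\Di}\|G_z\|<\infty .
\end{equation}
Treil \cite{T1} found a counterexample in Hilbert spaces, and Treil and Wick \cite{TW} gave a sufficient curvature condition in that setting. For Banach spaces, Vitse \cite{V} obtained a positive answer for uniform limits of finite sums $\sum f_kT_k$ with $f_k\in H^\infty$. Brudnyi \cite[Th.~1.5]{Br2} obtained it for all $F$ with relatively compact range.

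Call $S\subset\Di$ a {\em Carleson set} if it lies within bounded hyperbolic distance of a finite union of interpolating sequences. The next theorem makes no assumption on the range.

\begin{Th}\label{local}
For $F\in H^\infty(L(X_1,X_2))$ the following are equivalent:
\begin{itemize}
\item[(1)] $F$ has a bounded holomorphic left inverse on $\Di$;
\item[(2)] each point of $M$ has a neighbourhood $U$ such that $F$ has a bounded holomorphic left inverse on $U\cap\Di$;
\item[(3)] $F$ satisfies \eqref{corona} and has a bounded holomorphic left inverse outside a closed Carleson set.
\end{itemize}
\end{Th}

We now identify the exact substitute for compactness. Say that $f\in H^\infty(Y)$ is {\em tame} if for every $\varepsilon>0$ there is a closed Carleson set $S$ such that $f$ oscillates by at most $\varepsilon$ on each component of $\Di\setminus S$. This is a relative of the approximation property of bounded harmonic functions in \cite[Ch.~VIII, \S6]{Ga}.

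Let $\gamma_t$, $0\le t<\tau$, be Brownian motion in $\Di$ started at $z$. Put $\tau_0=0$. Let $\tau_{k+1}$ be the first time after $\tau_k$ at which $\|f(\gamma_t)-f(\gamma_{\tau_k})\|=\varepsilon$, or $\tau$ if there is no such time. Set $N_\varepsilon:=\#\{k:\tau_k<\tau\}$.

\begin{Th}\label{exact}
For $f\in H^\infty(Y)$ the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is tame;
\item[(b)] for all Banach spaces $X_1,X_2$ and every continuous affine map $T:Y\to L(X_1,X_2)$, condition \eqref{corona} for $F=T\circ f$ implies that $F$ has a bounded holomorphic left inverse;
\item[(c)] $\sup_{z\in\Di}\Ex_zN_\varepsilon<\infty$ for every $\varepsilon>0$.
\end{itemize}
\end{Th}

The implication (b)$\Rightarrow$(a) uses non-Hilbert spaces $X_i$, and we do not claim it when only Hilbert spaces are allowed in (b).

A bounded set is {\em relatively super weakly compact} if its ultrapowers are relatively weakly compact. Examples are compact sets and bounded linear images of balls of uniformly convex spaces.

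\begin{Cor}\label{ranges}
Condition \eqref{corona} implies that $F\in H^\infty(L(X_1,X_2))$ has a bounded holomorphic left inverse in each of the following cases:
\begin{itemize}
\item[(1)] $F(\Di)$ is relatively super weakly compact;
\item[(2)] $F$ is a continuous affine image of some $f\in H^\infty(Y)$, where $Y$ is the predual of a von Neumann algebra.
\end{itemize}
The implication fails for some $F$ with relatively weakly compact range.
\end{Cor}

\section{Preliminary Results}
We identify $\Di$ with the upper half-plane $\Ha$ and write $z=x+iy$, $\lambda=x_\lambda+iy_\lambda$. Distances, diameters and Lipschitz constants refer to the metric $|dz|/y$. Bounded holomorphic functions on $\Ha$ are Lipschitz. The {\em trace} of a subset of $M$ is its intersection with $\Ha$. Disjoint compact subsets of $M$ are uniformly separated by finitely many functions of $H^\infty$, so their traces are a positive distance apart.

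\subsection{Carleson sets}\label{s21}
For an interval $I\subset\mathbb R$ put $\hat I:=I\times(0,|I|]$. A sequence $\Lambda$ is {\em Carleson}, with constant $C$, if $\sum_{\lambda\in\Lambda\cap\hat I}y_\lambda\le C|I|$ for all $I$. These are exactly the finite unions of interpolating sequences, and a separated sequence lying in a Carleson set is Carleson; see \cite[Ch.~VII]{Ga}.

By Hoffman's theory \cite[Ch.~X]{Ga}, the union $M_a$ of the nontrivial Gleason parts is open and equals the union of the closures of interpolating sequences. If $b$ is an interpolating Blaschke product with zeros $z_n$, then for some $r_0>0$
\begin{equation}\label{hoffman}
\{z\in\Ha:|b(z)|<r_0\}=\bigsqcup_n\zeta_n(\Di_{r_0}),\qquad \Di_r:=\{|w|<r\},
\end{equation}
where the $\zeta_n$ are holomorphic, $b(\zeta_n(w))=w$ and $\zeta_n(0)=z_n$. By the Schwarz lemma the diameters of $\zeta_n(\Di_r)$ tend to $0$ uniformly as $r\to0$. Also, limits of nets at bounded distance from each other lie in the same Gleason part. Consequently, {\em a set is Carleson if and only if its closure in $M$ lies in $M_a$.}

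Su\'arez \cite{S} proved that the compact set $M_s:=M\setminus M_a$ is totally disconnected. Hence, as in \cite{Br2}, any open cover of $M$ can be replaced by a {\em special cover} $U_0,\dots,U_N$. Here $U_0\supset M_s$ is a finite disjoint union of open sets, each lying in a member of the given cover, and each $U_j$, $j\ge1$, lies in $M_a$ and in such a member. Cocycles restrict to the special cover in the obvious way.

\subsection{Regular functions}
A smooth Banach-valued function $f$ is {\em regular} on a subset of $\Ha$ if each $y^{j+k}\partial^j\db^kf$ is controlled there. If no subset is named, we mean all of $\Ha$. Sums, products and controlled inverses of regular functions are regular. Closed absolutely convex hulls of controlled sets are controlled. So, by the Cauchy formula, a function which is holomorphic and controlled on the $\delta$-neighbourhood of a set is regular on that set. In particular, elements of $\mathcal O_*(U;B)$ are regular on traces of compact subsets of $U$.

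Functions $\phi(f_1,\dots,f_n)$, with $\phi\in C^\infty(\Co^n)$ and $f_k\in H^\infty$, provide regular partitions of unity for all finite open covers of $M$.

Given $\delta>0$, take a maximal $\delta/2$-separated set $\{w_\nu\}\subset\Ha$. Take a partition of unity $\{\psi_\nu\}$ subordinate to the disks of radius $\delta$ about the $w_\nu$, with $y^{j+k}\partial^j\db^k\psi_\nu$ bounded uniformly in $\nu$. Then
\[
A_\delta h:=\sum_\nu\psi_\nu\,h(w_\nu)
\]
is regular for every controlled function $h$ on $\Ha$.

\subsection{Squares and cones}\label{s23}
For an integer $m\ge3$, cut each strip $2^k\le y\le2^{k+1}$, $k\in\mathbb Z$, into closed dyadic squares of side $2^{k-m}$. We call them {\em the squares of mesh $m$}. Their diameters are at most $2^{1-m}$. Their corners are {\em vertices}, and the vertices divide their sides into {\em edges}. If $Q$ has lower left corner $\lambda_Q=x_Q+iy_Q$ and side $\ell_Q$, then $2^{-m-1}y_Q\le\ell_Q\le2^{-m}y_Q$.

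\begin{Lm}\label{cones}
Let $\Lambda$ be a Carleson sequence. There are sets $\Xi_\lambda\subset[x_\lambda-y_\lambda,x_\lambda+y_\lambda]$ of positive measure such that, for any choice of $\xi_\lambda\in\Xi_\lambda$, the cones
\[
W_\lambda:=\{x+iy\in\Ha:|x-\xi_\lambda|\le2y\le4y_\lambda\}
\]
have the following properties:
\begin{itemize}
\item[(1)] they split into finitely many classes of pairwise disjoint cones;
\item[(2)] each of them meets a bounded number of the others;
\item[(3)] they form a locally finite family whose union is a Carleson set.
\end{itemize}
\end{Lm}
\begin{proof}
Put $n_\lambda(\xi):=\#\{\mu\in\Lambda:y_\mu\le y_\lambda,\ |\xi-x_\mu|\le9y_\mu\}$. By the Carleson condition, the mean of $n_\lambda$ over $[x_\lambda-y_\lambda,x_\lambda+y_\lambda]$ is at most an integer $C_0$ independent of $\lambda$. Let $\Xi_\lambda$ be the part of this interval where $n_\lambda\le C_0$.

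For $y_\mu\le y_\lambda$, the cones $W_\mu$ and $W_\lambda$ meet exactly when $|\xi_\lambda-\xi_\mu|\le8y_\mu$, and then $\mu$ is counted by $n_\lambda(\xi_\lambda)$. Thus any finite family of cones can be coloured with $C_0$ colours, in order of increasing height, so that intersecting cones get different colours. By compactness so can the whole family. This is (1).

Within one class, the points $\xi_\lambda$ with $y_\lambda\ge t$ are more than $8t$ apart. Hence a cone meets at most two higher cones of each class, which gives (2).

Finally, consider the points $\xi_\lambda+i2^{-k}y_\lambda$, $k\ge0$, lying in $\hat I$. The heights of those with $y_\lambda\le|I|$ add up to $O(|I|)$. Each class has at most one further $\lambda$ with $\xi_\lambda\in I$, and it contributes at most $2|I|$. So these points form a Carleson sequence, and (3) follows.
\end{proof}

\section{Multiplicative $\db$-equation}
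Call a Banach-valued function $\omega$ a {\em Carleson coefficient} if $y\omega$ is regular and vanishes outside a Carleson set. Let $H_*^\infty(B)$ and $\ell_*^\infty(B)$ be the Banach algebras of controlled holomorphic functions on $\Ha$ and of controlled sequences.

\begin{Th}\label{dbar}
Let $P\in H_*^\infty(B)$ be an idempotent and $\omega=P\omega P$ a Carleson coefficient. There are regular functions $g=PgP$ and $g^-=Pg^-P$ such that
\[
\db g=\omega g,\qquad gg^-=g^-g=P.
\]
\end{Th}

We use a classical fact: {\em if $\mathcal A$ is a unital Banach algebra and $\alpha\in C^\infty(\Co;\mathcal A)$, then $\db\Gamma=\alpha\Gamma$ has a solution $\Gamma\in C^\infty(\Co;\mathcal A^{-1})$.} Indeed, the Cauchy transform and a Neumann series give smooth local solutions $\Gamma_i$ close to $1$. The holomorphic cocycle $\Gamma_i^{-1}\Gamma_j$ on $\Co$ is trivial by Bungart's theorem \cite{Bu}; see also \cite[Ch.~5]{GL}.

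\begin{proof}
Take $b$, $z_n$, $\zeta_n$ as in \eqref{hoffman}. By P.~Beurling's theorem \cite[Ch.~VII, Th.~2.1]{Ga} there are $\beta_n\in H^\infty$ with $\beta_n(z_k)=\delta_{nk}$ and $\sum|\beta_n|$ bounded. Define bounded operators
\begin{align*}
L&:\ell_*^\infty(B)\to H_*^\infty(B),& Lc&:=\textstyle\sum c_n\beta_n,\\
R_w&:H_*^\infty(B)\to\ell_*^\infty(B),& R_wh&:=(h(\zeta_n(w)))_n .
\end{align*}
The operator $R_w$ depends holomorphically on $w\in\Di_{r_0}$, and $R_0L$ is the identity. Hence $R_wL$ is invertible for $|w|<r$, where $r<r_0$ does not depend on $\omega$.

Suppose first that $\omega$ vanishes outside $\{|b|\le r/2\}$, and put
\[
c(w):=\bigl(\omega(\zeta_n(w))\overline{\zeta_n'(w)}\bigr)_n,\qquad
\alpha(w):=P\cdot\bigl(L(R_wL)^{-1}c(w)\bigr)\cdot P .
\]
Since $\zeta_n$ maps $\Di_{r_0}$ into $\Ha$, we have $|\zeta_n^{(k)}|\le C_k\operatorname{Im}\zeta_n$ on $\Di_r$ for $k\ge1$. So $c:\Di_r\to\ell_*^\infty(B)$ is smooth and compactly supported. Extended by zero, $\alpha$ is a smooth map from $\Co$ to the algebra $\mathcal A:=PH_*^\infty(B)P$, whose unit is $P$. By construction,
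\[
\overline{b'(z)}\,\alpha(b(z))(z)=\omega(z),\qquad z\in\Ha .
\]
Solve $\db\Gamma=\alpha\Gamma$ in $\mathcal A^{-1}$ and set
\[
g(z):=\Gamma(b(z))(z),\qquad g^-(z):=\bigl(\Gamma(b(z))^{-1}\bigr)(z).
\]
The chain rule gives $\db g=\omega g$. Each derivative of $\Gamma^{\pm1}$ maps $\{|w|\le1\}$ onto a compact subset of $H_*^\infty(B)$, so $g$ and $g^-$ are regular.

In general, the closure of the support of $\omega$ is a compact subset of $M_a$. A partition of unity gives $\omega=\omega_1+\dots+\omega_n$ with terms of the type just treated. Let $g_1$ solve the equation for $\omega_1$. Then $g_1^-(\omega-\omega_1)g_1$ is a sum of $n-1$ such terms, so by induction its equation has a solution $g_2$. Take $g:=g_1g_2$ and $g^-:=g_2^-g_1^-$.
\end{proof}

The linear case is known, with estimates, from \cite{Br4}.

\begin{Cor}\label{linear}
A Carleson coefficient with values in a Banach space $Z$ equals $\db u$ for a regular function $u$.
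\end{Cor}
\begin{proof}
Apply Theorem \ref{dbar} with $P=1$ to $B=\Co\oplus Z$, where $Z\cdot Z=0$. If $g=(g_0,g_1)$, take $u:=g_1/g_0$.
\end{proof}

\section{Proofs of Theorem \ref{bundle} and Corollary \ref{hilbert}}
Given a special cover, choose regular functions $\rho_j\ge0$, continuous on $M$, with $\sum\rho_j^2=1$ and $\operatorname{supp}\rho_j\subset U_j$. Choose compact neighbourhoods $K_j\subset U_j$ of their supports. The trace $S$ of $\bigcup_{j\ge1}\operatorname{supp}\rho_j$ is a Carleson set, and $\rho_0=1$ on $\Ha\setminus S$. Take the mesh $m$ so large that $K_j$ contains the closed $2^{4-m}$-neighbourhood of the trace of $\operatorname{supp}\rho_j$.

A square is {\em bad} if it meets $S$, and {\em good} otherwise. The vertices lying on bad squares form a Carleson sequence $\Lambda$, to which we apply Lemma \ref{cones}. A bad square $Q$ lies in $W_{\lambda_Q}$, so each cone meets a bounded number of bad squares. We shall push the two-dimensional obstructions to the boundary through the cones. The use of slits for such a purpose goes back to Treil \cite{T2}.

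\subsection{Injectivity}
Let two cocycles $g,g'$ have the same class in $H^1(M,\G/\G_0)$. After refining the cover and changing $g$ by a coboundary, we may assume that the cover is special and that $g'_{ij}g_{ij}^{-1}\in\G_0(U_i\cap U_j)$. By compactness there are $n$ and a controlled set $D$ such that
\begin{equation}\label{exps}
g'_{ij}(z)g_{ij}(z)^{-1}=e^{a_1}\cdots e^{a_n}\quad\text{with }a_k=a_k(z)\in D,\qquad z\in K_i\cap K_j\cap\Ha .
\end{equation}

On $U_j\cap\Ha$ define a column $s_j:=(\rho_ig_{ij})_{i=0}^N$ and a row $t_j:=(g_{jk}\rho_k)_{k=0}^N$. Then
\[
t_is_j=g_{ij},\qquad s_j=s_ig_{ij},\qquad t_i=g_{ij}t_j .
\]
Thus $p:=s_jt_j$ is a regular idempotent matrix over $B$, independent of $j$. Define $s'_j,t'_j,p'$ from $g'$ in the same way. Outside $S$, the frames $s_0=s_0'$ and $t_0=t_0'$ are constant, and $p=p'=E:=\operatorname{diag}(1,0,\dots,0)$.

An {\em isomorphism over} $\Omega\subset\Ha$ is a matrix function $h=p'hp$ on $\Omega$ such that all $h_j:=t'_jhs_j$ are invertible. In that case $h^-:=s_jh_j^{-1}t'_j$ is independent of $j$, and
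\[
h^-h=p,\qquad hh^-=p',\qquad h_ig_{ij}=g'_{ij}h_j .
\]
Call $h$ {\em admissible} if $h$ and $h^-$ are controlled and $h$ is Lipschitz, with one constant, along all line segments in $\Omega$.

\smallskip
{\em Step 1: edges.} Put $h=E$ on the good squares. At each vertex $z$ choose $j(z)$ with $\rho_{j(z)}(z)\ne0$ and put $h=s'_{j(z)}t_{j(z)}$. Let $[z_0,z_1]$ be an edge not lying on a good square, and let $i=j(z_0)$, $j=j(z_1)$. Take $a_1,\dots,a_n$ from \eqref{exps} at $z_1$ and set
\[
h:=s'_i\,e^{\sigma a_1}\cdots e^{\sigma a_n}\,t_i\quad\text{at }(1-\sigma)z_0+\sigma z_1,\quad 0\le\sigma\le1.
\]
These definitions agree and give an admissible isomorphism over the union of the good squares and all edges.

\smallskip
{\em Step 2: bad squares.} Divide the bad squares $Q$ into finitely many classes according to the class of $W_{\lambda_Q}$. We fill one class at a time. Let $h$ be admissible over the closed set $\Omega$ reached so far, and let $Q\subset K_j$ belong to the next class.

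Let $r_Q$ be a rescaled copy of a fixed Lipschitz retraction of a square onto the union of its top and lateral sides. On $Q$ set
\[
\tilde h:=s'_j\,(h_j\circ r_Q)\,t_j .
\]
This agrees with $h$ on three sides. On the bottom side $\tilde h=ha$, where $a:=h^-\tilde h=pap$ is invertible relative to $p$ and equals $p$ at both ends.

Let $T_Q\subset W_{\lambda_Q}$ be the triangle spanned by the bottom side of $Q$ and $\xi:=\xi_{\lambda_Q}$. Parametrize it by
\[
z=\xi+e^{-\tau}(\lambda_Q+\sigma y_Q-\xi),\qquad 0\le\sigma\le\ell_Q/y_Q,\quad\tau\ge0 .
\]
In these coordinates the hyperbolic metric is comparable to $d\sigma^2+d\tau^2$, uniformly in $Q$. Consider the standard equation of parallel transport
\[
\partial_\tau u=[\partial_\tau p,p]\,u,\qquad u(\sigma,0)=1 .
\]
Since $[[\partial_\tau p,p],p]=\partial_\tau p$, we have $u\,p(\sigma,0)\,u^{-1}=p(\sigma,\tau)$.

The coefficient of this equation and its $\sigma$-derivative are controlled uniformly in $Q$. They vanish for $\tau$ outside a set of uniformly bounded measure, because $T_Q$ meets a bounded number of bad squares. The series of iterated integrals for $u^{\pm1}$ therefore shows that $u^{\pm1}$ are controlled and have bounded first derivatives, uniformly in $Q$.

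Extend $a$ to $T_Q$ as $u\,a(\sigma,0)\,u^{-1}$. It equals $p$ on the lateral sides of $T_Q$. For all $Q$ of the class, replace $h$ by $\tilde h$ on $Q$ and by $ha$ on $T_Q\cap\Omega$. The sets $Q\cup T_Q$ are disjoint and locally finite, and $h$ is unchanged on their boundaries. So the new isomorphism is admissible.

After the last class, $h$ is admissible over $\Ha$ and equals $E$ outside the cones. Replace it by $h^\sharp:=p'(A_\delta h)p$. For small $\delta$ we have $\|h^-h^\sharp-p\|\le1/2$. Thus we may assume from now on that $h$ and $h^-$ are regular and that $h_0=1$ outside a Carleson set.

\smallskip
{\em Step 3: holomorphic frames.} The function
\[
\omega:=(\db s_j)t_j-s_j(\db t_j)(1-p)
\]
is independent of $j$ and vanishes outside $S$, so it is a Carleson coefficient. From $t_js_j=1$ we get $\omega s_j=\db s_j$ and $t_j\omega=-\db t_j$. Theorem \ref{dbar}, applied to the matrix algebra over $B$ with the idempotent $1$, gives regular $v^{\pm1}$ with $\db v=\omega v$. Then
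\[
\hat s_j:=v^{-1}s_j,\qquad \hat t_j:=t_jv,\qquad P:=\hat s_j\hat t_j=v^{-1}pv
\]
are holomorphic.

\smallskip
{\em Step 4: correction of $h$.} The function $\theta:=-\hat s_jh_j^{-1}(\db h_j)\hat t_j$ is independent of $j$. It is a Carleson coefficient with $\theta=P\theta P$. Let $k,k^-$ be given by Theorem \ref{dbar} for $\theta$ and $P$. Then $k_j:=\hat t_jk\hat s_j$ has inverse $\hat t_jk^-\hat s_j$, and
\[
k_ig_{ij}=g_{ij}k_j,\qquad \db k_j=-h_j^{-1}(\db h_j)k_j .
\]
Hence $h_jk_j\in\G(U_j)$ and $(h_ik_i)g_{ij}=g'_{ij}(h_jk_j)$. The two bundles are isomorphic.\qed

\subsection{Surjectivity}\label{surj}
Since $M$ is compact, a class in $H^1(M,\G/\G_0)$ is represented on some special cover by sections $c_{ij}\in\G(U_i\cap U_j)$ with
\[
c_{ii}=1,\qquad c_{ji}=c_{ij}^{-1},\qquad c_{ij}c_{jk}c_{ki}\in\G_0 .
\]
Let $(u_\alpha)$ and $(v_\alpha)$ be families in $B^{-1}$ that are controlled together with their inverses. Write $u_\alpha\equiv v_\alpha$ if every $u_\alpha v_\alpha^{-1}$ is a product of a bounded number of exponentials of elements of one controlled set. This relation respects inverses and products of bounded length. We have $c_{ij}c_{jk}\equiv c_{ik}$ on the trace of $K_i\cap K_j\cap K_k$. If $m$ is large, taking logarithms also gives $c_{ij}(z)\equiv c_{ij}(z')$ for $z,z'\in K_i\cap K_j\cap\Ha$ at distance at most $2^{4-m}$.

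Give each square $Q$ an index $j(Q)$ such that $\rho_{j(Q)}$ is not identically zero on $Q$. Label the crossing of an edge from $Q$ to $Q'$ by the value of $c_{j(Q)j(Q')}$ at its midpoint. Opposite crossings have inverse labels, and edges between good squares have label $1$. The {\em monodromy} at a vertex, that is, the product of the labels around it, is $\equiv1$. It equals $1$ at vertices outside $\Lambda$.

Choose the points $\xi_\lambda\in\Xi_\lambda$ successively so that the slits $[\lambda,\xi_\lambda)\subset W_\lambda$ are in general position. This means that no slit contains a second vertex and that, away from vertices, at most two slits or edges pass through any point. Only countably many values are excluded at each choice.

Add the slits class by class. Give the initial part of a new slit the label which makes the monodromy at $\lambda$ equal to $1$. Whenever it crosses an edge or an earlier slit, conjugate its label by the label of the crossed line, so that the monodromy at the crossing is $1$. Each slit crosses a bounded number of slits and of edges of bad squares. By induction on the class, the labels of all slits are $\equiv1$.

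All monodromies are now trivial. As $\Ha$ is simply connected, there is a locally constant $B^{-1}$-valued function $\varphi$, defined off the edges and slits, such that $\varphi(z)^{-1}\varphi(z')$ is the product of the labels along a generic path from $z$ to $z'$. Let $z\in Q$ and $z'\in Q'$ be generic points at distance at most $2^{-m}$. The segment $[z,z']$ crosses a bounded number of edges. For large $m$ it lies in the cone of any slit it meets, so it crosses at most one slit of each class. Therefore
\begin{equation}\label{develop}
\varphi(z)^{-1}\varphi(z')\equiv c_{j(Q)j(Q')}(z).
\end{equation}

Let $K\subset M_a$ be the closure in $M$ of the $1$-neighbourhood of the union of the cones. Put $V_0:=M\setminus K\subset U_0$ and $\kappa(0):=0$. The function $\varphi$ extends to a locally constant function $\varphi_0$ on $V_0\cap\Ha$. By \eqref{hoffman} we can cover $K$ by finitely many open sets $V_i\subset\{\rho_{\kappa(i)}\ne0\}$, $i\ge1$, whose traces have components of diameter at most $2^{-m-1}$. In each such component choose a generic point $z_*$, lying in a square $Q_*$, and on that component set
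\[
\varphi_i:=\varphi(z_*)\,c_{j(Q_*)\kappa(i)}(z_*).
\]
By \eqref{develop}, $\varphi_i^{-1}\varphi_l\equiv c_{\kappa(i)\kappa(l)}$ on $V_i\cap V_l\cap\Ha$. So $\{\varphi_i^{-1}\varphi_l\}$ is a locally constant cocycle in $\G$ lifting the given class. Together with injectivity, this proves both assertions of Theorem \ref{bundle}.\qed

\subsection{Proof of Corollary \ref{hilbert}}
We work in the bounded category. An invertible element of a $C^*$-algebra has the form $c=ue^{\log|c|}$ with $u$ unitary. So in subsection \ref{surj} we may replace the labels of the edges by their unitary parts. Then the labels of the slits are unitary, and $\varphi$ can be taken unitary. Hence $\varphi_i\in\G(V_i)$, and the lifted cocycle is a coboundary.

Thus $H^1(M,\G/\G_0)$ is a point, and by Theorem \ref{bundle} so is $H^1(M,\G)$. This gives $g_{ij}=h_i^{-1}h_j$ with $h_i\in\G(U_i)$. The functions $h_j^{\pm1}$ are bounded on the traces of a compact shrinking of the cover. The relations $h_i=h_jg_{ji}$ show that they are bounded on their whole domains.\qed

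\begin{Example}\label{example}
Let $B$ be the disk algebra and $\psi$ a conformal map of the disk onto $\{|\operatorname{Re}\zeta|<1\}$. Put $\psi_n(w):=\psi((1-2^{-|n|})w)$ for $n\in\mathbb Z$. Realize $H^\infty$ on the strip $|\operatorname{Im}z|<1$ and cover $M$ by
\[
U_1:=\{e^{2\pi iz}\notin[0,\infty)\},\qquad U_2:=\{e^{2\pi iz}\notin(-\infty,0]\}.
\]
Define a bounded cocycle by $g_{12}:=e^{\psi_n}$ for $n-\frac12<\operatorname{Re}z<n$ and $g_{12}:=1$ for $n<\operatorname{Re}z<n+\frac12$.

Suppose that $g_{12}=h_1^{-1}h_2$ with $h_i^{\pm1}$ bounded and holomorphic. Regard $h_i$ as scalar functions of $z$ and $\zeta=\psi(w)$. Translating $z$ by large integers and using Montel's theorem, we may replace every $\psi_n$ by $\zeta$. The functions $h_1e^{-n\zeta}$ on $n<\operatorname{Re}z<n+1$ and $h_2e^{-n\zeta}$ on $|\operatorname{Re}z-n|<\frac12$ then glue to a holomorphic function $e^{\Phi}$ on the product of the two strips, with
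\[
\operatorname{Re}\Phi=-\operatorname{Re}z\operatorname{Re}\zeta+O(1).
\]
For real $z$ and imaginary $\zeta$ this implies $\partial_z\Phi=O(1)$ and $\partial_\zeta\Phi=-z+O(1)$. So $\Phi(R,iR)-\Phi(R,0)-\Phi(0,iR)+\Phi(0,0)$ is both $O(R)$ and $-iR^2+O(R)$ as $R\to\infty$. This contradiction shows that the bundle is nontrivial.
\end{Example}

\section{Proof of Theorem \ref{local}}
From now on we work in the bounded category. Clearly (1) implies (2). If (2) holds, compactness gives \eqref{corona}, and a special cover gives a bounded holomorphic left inverse on $U_0\cap\Ha$. Since $\Ha\setminus U_0$ is Carleson, (3) follows.

Assume (3), and let $G'$ be the given left inverse outside $S$. Put $A:=A_\delta(z\mapsto G_z)$. Since $F$ is Lipschitz, $\|AF-I\|\le1/2$ for small $\delta$. Let $\chi$ be obtained by applying $A_1$ to the indicator function of the $2$-neighbourhood of $S$. Then
\[
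G:=\chi\,(AF)^{-1}A+(1-\chi)G'
\]
is a regular left inverse of $F$, holomorphic outside a Carleson set.

Put $\Pi:=I-FG$ and $\omega:=\db\Pi=-F\db G$. We have $\Pi F=0$. From $(\db G)F=0$ we get
\[
(\db G)\Pi=\db G,\qquad \omega\Pi=\omega .
\]
Theorem \ref{dbar} in $L(X_2)$ gives regular $g^{\pm1}$ with $\db g=\omega g$. Then
\[
\db(g^{-1}\Pi)=g^{-1}(\omega-\omega\Pi)=0 .
\]
By Corollary \ref{linear} there is a regular $u$ with $\db u=(\db G)g$. The function $\widetilde G:=G-ug^{-1}\Pi$ is bounded and satisfies $\widetilde GF=I$ and $\db\widetilde G=\db G-(\db G)\Pi=0$.\qed

\section{Proof of Theorem \ref{exact}}
For a sequence $\Lambda\subset\Ha$ put $\Lambda(a,\eta):=\{\lambda\in\Lambda:\|f(\lambda)-a\|\le\eta\}$. We use a fourth condition.
\begin{itemize}
\item[(d)] {\em For every sequence $\Lambda$ and every $\eta>0$, if the sequences $\Lambda(a,\eta)$, $a\in Y$, are Carleson with a common constant, then $\Lambda$ is Carleson.}
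\end{itemize}
We prove (a)$\Rightarrow$(b)$\Rightarrow$(d)$\Rightarrow$(a) and (a)$\Rightarrow$(c)$\Rightarrow$(d).

\subsection{(a) implies (b)}
The function $F=T\circ f$ is tame. Choose a closed Carleson set on whose complementary components $F$ oscillates by at most $(2\sup_z\|G_z\|)^{-1}$. In each component fix a point $w$. Then $(G_wF)^{-1}G_w$ is a holomorphic left inverse there, of norm at most $2\|G_w\|$. Apply Theorem \ref{local}.

\subsection{(b) implies (d)}
Let $\Lambda,\eta$ satisfy the hypothesis of (d). Let $Z$ be the Banach space of scalar families $c=(c_\lambda)$ with finite norm
\[
\|c\|_Z:=\sup_{a\in Y}\sum_{\lambda\in\Lambda(a,\eta/2)}|c_\lambda| .
\]
Put $X_1:=\ell^1(\Lambda)$, $X_2:=\ell^1(\Lambda;Y)\oplus Z$ with the sum norm, and
\[
T(a)c:=\bigl((c_\lambda(a-f(\lambda)))_\lambda,\ c\bigr).
\]
Each $T(a)$ has a left inverse of norm at most $\max(1,2/\eta)$. Indeed, for $\lambda\in\Lambda(a,\eta/2)$ read $c_\lambda$ from the second component. For other $\lambda$, apply to the $\lambda$-th entry of the first component a functional of norm at most $2/\eta$ that equals $1$ at $a-f(\lambda)$.

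By (b), $T\circ f$ has a bounded holomorphic left inverse $G$, of norm $C$. Let $u_\lambda(z)$ be the sum of the coordinates of $G(z)(0,e_\lambda)$, where $e_\lambda$ is the unit vector. Since $T(f(\lambda))e_\lambda=(0,e_\lambda)$, we have $u_\lambda(\lambda)=1$. Testing $G$ on unimodular combinations of the $(0,e_\lambda)$ gives
\begin{equation}\label{peak}
\sum_{\lambda\in E}|u_\lambda|\le C\sup_{a\in Y}\#\bigl(E\cap\Lambda(a,\eta/2)\bigr)
\end{equation}
for all finite $E\subset\Lambda$. This holds in $\Ha$ and hence, simultaneously for all $E$, almost everywhere on $\mathbb R$. In particular $|u_\lambda|\le C$.

Choose $D$ so that the complement of $I_\lambda:=[x_\lambda-Dy_\lambda,x_\lambda+Dy_\lambda]$ has harmonic measure at most $1/(4C)$ at $\lambda$. Put
\[
R_\lambda(\xi):=\#\{\mu\in\Lambda(f(\lambda),\eta):y_\mu\le y_\lambda,\ \xi\in I_\mu\}.
\]
By hypothesis $\int_{I_\lambda}R_\lambda\le C_1y_\lambda$ with $C_1$ independent of $\lambda$. The Poisson kernel at $\lambda$ is at most $1/(\pi y_\lambda)$. So for a large $n$, independent of $\lambda$, the complement of
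\[
E_\lambda:=\{\xi\in I_\lambda:R_\lambda(\xi)\le n\}
\]
has harmonic measure at most $1/(2C)$ at $\lambda$. The Poisson formula for $u_\lambda(\lambda)=1$ now yields $y_\lambda\le\int_{E_\lambda}|u_\lambda|$.

Let $E\subset\Lambda\cap\hat I$ be finite and let $\xi\in\mathbb R$. The set $\{\lambda\in E:\xi\in E_\lambda\}$ has at most $n$ points in any $\Lambda(a,\eta/2)$: if $\lambda$ is the highest of them, then $R_\lambda(\xi)$ counts them all. Integrating \eqref{peak}, we obtain
\[
\sum_{\lambda\in E}y_\lambda\le\int\sum_{\lambda\in E}\mathbf 1_{E_\lambda}|u_\lambda|\le Cn(2D+1)|I| .
\]
So $\Lambda$ is Carleson.

\subsection{(d) implies (a)}
We use a stopping time construction of Carleson's type and the following minimum modulus theorem \cite[Ch.~VIII, Th.~3.2]{Ga}.

{\em For $\beta,\kappa\in(0,1)$ there is $\alpha\in(0,1)$ with this property. If $g\in H^\infty$, $\|g\|\le1$, and $|g|\ge\beta$ at a point of the upper half of $\hat I$, then the vertical projection of $\{z\in\hat I:|g(z)|<\alpha\}$ has length at most $\kappa|I|$.}

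Assume $\|f\|\le1/3$ and let $0<\varepsilon<1/3$. Choose a mesh $m\ge3$ such that $f$ oscillates by at most $\varepsilon$ on each square. The {\em parent} of a square is the square immediately above it. Its {\em shadow} is its vertical projection to $\mathbb R$.

Call the squares meeting $\{|x|\le y\}$ {\em initial}. Their corners form a Carleson sequence. Every square has an initial ancestor, and ancestors of initial squares are initial. Select all initial squares. Proceeding downwards, select a non-initial square $Q$ if
\[
\|f(\lambda_Q)-f(\lambda_{Q^*})\|>\varepsilon,
\]
where $Q^*$ is its nearest selected proper ancestor. Let $\Lambda$ consist of the points $\lambda_Q$ of the non-initial selected squares.

Take $\alpha$ corresponding to $\beta=\varepsilon/2$ and $\kappa=2^{-m-3}$, and put $\eta:=\min(\varepsilon/2,\alpha/12)$.

\begin{Lm}
The sequences $\Lambda(a,\eta)$ are Carleson with a common constant.
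\end{Lm}
\begin{proof}
We may assume that $\Lambda(a,\eta)$ is nonempty. Then the subharmonic function $v:=\|f-a\|$ satisfies $0\le v\le1$. A square $Q$ with $\lambda_Q\in\Lambda(a,\eta)$ is of {\em type} I if $v<\alpha$ on $Q$, and of {\em type} II otherwise.

Let $Q$ be of type I and let $Q'$ be one of its maximal selected proper descendants. Then $v(\lambda_{Q'})>\varepsilon/2\ge\eta$, so $Q'$ is of neither type. Apply the minimum modulus theorem to $g=\phi\circ(f-a)$, where $\phi$ is a norming functional for $f(\lambda_{Q'})-a$, and to the interval of length $\frac32y_{Q'}$ centred at $x_{Q'}$. It shows that the shadows of the type I descendants of $Q'$ cover at most half of the shadow of $Q'$. Summing over $Q'$, the same holds for the proper type I descendants of $Q$.

Iterating, the sides of the type I descendants of any square $R$ add up to at most $2\ell_R$. The squares with $\lambda_Q\in\hat I$ descend from squares of a single row whose sides add up to $O(|I|)$, and $y_Q\le2^{m+1}\ell_Q$. This gives the Carleson condition for type I.

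Let $Q$ be of type II and let $D_Q$ be the Euclidean disk $|z-\lambda_Q|<y_Q/2$. The concentric disk of half the radius contains $Q$. So the mean of $v$ over $\partial D_Q$ is at least $\alpha/3$, by Harnack's inequality for the Poisson integral of $v$. On the circle $|z-\lambda_Q|=\eta y_Q$ the Schwarz lemma gives $v\le2\eta\le\alpha/6$. By Jensen's formula the Riesz measure $\mu$ of $v$ satisfies
\[
\mu(D_Q)\log\frac1{2\eta}\ge\frac\alpha6 .
\]
The Green potential of $\mu$ is at most $1$, whence $\int_{\hat I}y\,d\mu\le C|I|$ for all $I$, with an absolute constant $C$. The overlap of the disks $D_Q$ is bounded in terms of $m$. This gives the Carleson condition for type II.
\end{proof}

By (d), the points $\lambda_Q$ of all selected squares form a Carleson sequence. For a selected $Q$, let $R_Q$ be the open rectangle between its top side and its shadow. Let $S$ be the union of the boundaries in $\Ha$ of these rectangles. It is a union of edges, hence closed.

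The set $S$ lies within bounded distance of the set of points $\xi+i2^k$, where $\xi$ is an endpoint of the shadow of a selected $Q$ and $2^k\le y_Q$. Sum the heights of these points in $\hat I$. Squares with $y_Q\le|I|$ contribute at most $4\sum y_Q=O(|I|)$. For the other squares, $\xi$ lies in a fixed lattice of step at least $2^{-m-1}|I|$, and each such $\xi$ contributes at most $2|I|$. So $S$ is a Carleson set.

A component $\Omega$ of $\Ha\setminus S$ either lies in a given $R_Q$ or misses it. Hence all squares whose interiors meet $\Omega$ have the same nearest selected ancestor $Q$, where a selected square counts as its own ancestor. By the selection rule and continuity, $\|f-f(\lambda_Q)\|\le2\varepsilon$ on $\Omega$. Thus $f$ is tame.

\subsection{(a) implies (c), and (c) implies (d)}
Condition (c) is conformally invariant, so we use Brownian motion in $\Ha$. Let $D(\lambda,\delta)$ be the hyperbolic disk of radius $\delta$ about $\lambda$, and put
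\[
w_{\Lambda,\delta}:=y^{-2}\sum_{\lambda\in\Lambda}\mathbf 1_{D(\lambda,\delta)} .
\]
The Green potential of one term is comparable to $yy_\lambda/|z-\bar\lambda|^2$, with constants depending only on $\delta$. By \cite[Ch.~VI, Lm.~3.3]{Ga},
\begin{equation}\label{green}
\Lambda\text{ is Carleson}\iff\sup_z\Ex_z\int_0^\tau w_{\Lambda,\delta}(\gamma_t)\,dt<\infty,
\end{equation}
and the supremum is comparable to the Carleson constant.

Assume (a). Take $S$ corresponding to $\varepsilon/4$, and $\delta$ such that $f$ oscillates by at most $\varepsilon/4$ on disks of radius $\delta$. Let $\sigma_1$ be the first time at which $\gamma$ is in $S$. Let $\sigma_{j+1}$ be the first time it is in $S$ once it has left $D(\gamma_{\sigma_j},\delta)$ after time $\sigma_j$. These times divide $[0,\tau)$ into intervals on which $f(\gamma_t)$ oscillates by at most $\varepsilon/2$. Therefore $N_\varepsilon\le1+\#\{j:\sigma_j<\tau\}$.

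Each passage from the centre to the boundary of $D(\gamma_{\sigma_j},\delta)$ contributes, in conditional expectation, a fixed positive amount to $\int(\operatorname{Im}\gamma_t)^{-2}dt$. All these passages take place in the $\delta$-neighbourhood of $S$. So \eqref{green}, with a sufficiently large radius, bounds their expected number. This proves (c).

Assume (c), and let $\Lambda,\eta$ satisfy the hypothesis of (d). Put $\varepsilon:=\eta/2$ and choose $\delta$ such that $f$ oscillates by at most $\varepsilon$ on disks of radius $\delta$. For $\tau_k\le t<\tau_{k+1}$, only points of $\Lambda(f(\gamma_{\tau_k}),\eta)$ contribute to $w_{\Lambda,\delta}(\gamma_t)$. The strong Markov property and \eqref{green} give
\[
\Ex_z\int_0^\tau w_{\Lambda,\delta}(\gamma_t)\,dt\le C\,\Ex_zN_\varepsilon .
\]
Hence $\Lambda$ is Carleson. This completes the proof of Theorem \ref{exact}.\qed

\section{Proof of Corollary \ref{ranges}}
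We verify condition (c), with $f=F$ in case (1). Let $\tau'$ be the exit time of $\gamma$ from a hyperbolic disk $\Delta$ containing its starting point, and put $a_k:=f(\gamma_{\min(\tau_k,\tau')})$. This is a bounded martingale. It suffices to bound $\Ex\,\#\{k:\tau_k<\tau'\}$ independently of $\Delta$ and of the starting point.

(1) The closed convex hull $K$ of $F(\Di)$ is super weakly compact \cite{Tu}. Therefore it carries a bounded continuous uniformly convex function $\phi$, see \cite{R}, \cite{GR}. That is, $\phi$ is convex and for each $\varepsilon>0$ there is $\delta>0$ such that
\[
\phi\Bigl(\frac{a+a'}2\Bigr)\le\frac{\phi(a)+\phi(a')}2-\delta\qquad\text{for }a,a'\in K,\ \|a-a'\|\ge\varepsilon .
\]
By Jensen's inequality $\Ex\,\phi(\frac12(a_k+a_{k+1}))\ge\Ex\,\phi(a_k)$. Hence
\[
2\delta\,\mathbb P(\tau_{k+1}<\tau')\le\Ex\,\phi(a_{k+1})-\Ex\,\phi(a_k),
\]
and summation over $k$ gives the bound.

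(2) Haagerup and Pisier \cite{HP} proved that there is $c>0$ such that, for the predual $Y$ of a von Neumann algebra and $g\in H^1(Y)$,
\[
\|g(0)\|^2+c\,\|g-g(0)\|_{H^1(Y)}^2\le\|g\|_{H^1(Y)}^2 .
\]
On the event $\tau_k<\tau'$, let $p_k$ be the conditional probability of $\tau_{k+1}<\tau'$ given the past $\mathcal F_k$ at time $\tau_k$. The component of $\{z\in\Delta:\|f(z)-a_k\|<\varepsilon\}$ containing $\gamma_{\tau_k}$ is simply connected by the maximum principle. Compose $f$ with a Riemann map onto this component sending $0$ to $\gamma_{\tau_k}$. The inequality above gives
\[
\|a_k\|^2+c\varepsilon^2p_k^2\le\Ex\bigl(\|a_{k+1}\|^2\mid\mathcal F_k\bigr).
\]
Summing over the $k$ with $\tau_k<\tau'$, we get $\Ex\sum p_k^2\le\|f\|^2/(c\varepsilon^2)$. Also $\Ex\sum(1-p_k)=1$, since exactly one such $k$ is the last. As $p^2+1-p\ge3/4$, the required bound follows.

For the last assertion, put
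\[
\Lambda_n:=\{n+2^{-k}(j+i):0\le k\le n,\ 0\le j<2^k\},\qquad\Lambda:=\bigcup_{n\ge1}\Lambda_n .
\]
This sequence is separated. It is not Carleson, because the heights of the points of $\Lambda_n$ add up to $n+1$. The space $Y:=\bigl(\bigoplus_n\ell^\infty(\Lambda_n)\bigr)_{\ell^2}$ is reflexive. Define
\[
f(z):=\Bigl(\frac{y_\lambda}{z-\bar\lambda}\Bigr)_{\lambda\in\Lambda}.
\]
The $n$-th block of $f(z)$ has norm at most $C/(1+|x-n|)$, so $f\in H^\infty(Y)$. For distinct $\lambda,\mu\in\Lambda$,
\[
\|f(\lambda)-f(\mu)\|\ge\frac{|\mu-\lambda|}{2|\mu-\bar\lambda|}\ge c_0>0 .
\]
So each $\Lambda(a,c_0/3)$ has at most one point, and (d) fails. Hence (b) fails for some $T$. The function $F=T\circ f$ satisfies \eqref{corona}, has relatively weakly compact range, and has no bounded holomorphic left inverse.\qed

\end{document}
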